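\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the distributional equation and the smoothness of killed exponential functionals}
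\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a bivariate L\'evy process $(\xi,\eta)$ and an independent exponential time $\tau$ with parameter $q\geq0$, we consider the law of $\int_0^\tau\re^{-\xi_{s-}}\,\di\eta_s$. For independent $\xi$ and $\eta$, Behme, Lindner and Reker showed that this law satisfies an integral equation, in the sense of measures and with an unspecified constant. Without any assumption of independence, moments or finite variation, we prove that the equation holds at every point, even if the law is singular. This identifies the constant. Up to multiples the law is the only solution, also among measures of infinite mass. In the presence of a Gaussian part we compute the singular part of the second derivative of the density. For independent $\xi$ and $\eta$ it follows that the density is $C^1$ off the origin, except in one explicit case. If both processes have a Gaussian part, it is $C^2$ there, and it is $C^3$ if and only if $q=0$ or the L\'evy measure of $\eta$ has no atoms. Examples show that these orders are optimal.
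\end{abstract}

\section{Introduction}

Let $(\xi,\eta)$ be a bivariate L\'evy process and let $\tau$ be an independent exponential random variable with parameter $q\geq0$, where $q=0$ stands for $\tau=\infty$. The random variable
\begin{equation}\label{eq-killed}
V_{q,\xi,\eta}=\int_0^\tau\re^{-\xi_{s-}}\,\di\eta_s
\end{equation}
is known as the \emph{killed exponential functional}. For $q=0$ the integral has to be assumed to converge almost surely; a criterion is given in \cite{EM}. There is a L\'evy process $U$ with stochastic exponential $\cE(U)_t=\re^{-\xi_t}\I_{\{t<\tau\}}$, and for independent $\xi$ and $\eta$ the law $\mu$ of \eqref{eq-killed} is the invariant distribution of
\begin{equation}\label{eq-sde}
\di X_t=X_{t-}\,\di U_t+\di\eta_t,
\end{equation}
see \cite[Sect.~3]{BLRR}.

\medskip
Starting from this fact and refining a method of Kuznetsov, Pardo and Savov \cite{KPS}, Behme, Lindner and Reker \cite[Thm.~5.3]{BLR} proved for independent $\xi$ and $\eta$ that
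\begin{equation}\label{eq-blr}
\frac12a(z)\mu(\di z)+\Big(S\mu(z)-\int_{0+}^zb(x)\mu(\di x)-\int_0^zB\mu(t)\,\di t\Big)\di z=K\,\di z
\end{equation}
for some $K\in\RR$. Here $a$ and $b$ are the diffusion and drift coefficients of \eqref{eq-sde}, and the integral operators $S$ and $B$ account for its small and big jumps. They computed $K$ under first moment conditions \cite[Cor.~5.6]{BLR}. In the presence of a Gaussian part they obtained a continuous density off the origin \cite[Cor.~5.5]{BLR}, and they obtained differentiability results when both jump parts have finite variation \cite[Cor.~5.8]{BLR}. In \cite[Rem.~6.5]{BLR} they explain why their argument cannot be iterated for general jumps: the operator $S$ need not gain a derivative.

Equations like \eqref{eq-blr} have since been derived by Behme and Oechsler \cite{BO} for infinitesimally invariant measures of general L\'evy-type operators, and by Knopova, Mokanu and Schilling \cite{KMS} for additive L\'evy noise in any dimension. These are again identities of distributions. Conditions for absolute continuity of $\mu$ are collected in \cite{BLRR}. Higher smoothness is known for special integrators, namely for $\eta_t=t$ (see \cite{PS} and the survey \cite{MS}) and, without killing, for Brownian motion with drift \cite{KPS}.

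\medskip
In this paper we allow arbitrary dependence between $\xi$ and $\eta$ and strengthen \cite[Thm.~5.3]{BLR} in three ways.
\begin{itemize}
\item[(1)] The equation holds at \emph{every} $z\in\RR$, although $\mu$ may be singular and the kernel of $S$ unbounded. This gives a formula for $K$ which needs no moments (Theorem~\ref{thm-main}(i)).
\item[(2)] The equation characterises $\mu$. Every finite signed solution, and every nonnegative solution of possibly infinite mass, is a multiple of $\mu$ (Theorem~\ref{thm-main}(ii)).
\item[(3)] Wherever $a>0$, the second derivative of the density is a measure with an explicit singular part, whatever the jumps (Theorem~\ref{thm-second}). If $\xi$ and $\eta$ are independent and both have a Gaussian part, the same is true of the fourth derivative off the origin (Theorem~\ref{thm-fourth}). This overcomes the obstacle of \cite[Rem.~6.5]{BLR}, and the resulting orders of smoothness are optimal.
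\end{itemize}
The main contributions are (1) and (3). That an equation of the form \eqref{eq-blr} persists under dependence is essentially contained in \cite{BO}. Without killing, uniqueness among finite measures also follows from the fact that the test functions form a core, proved in \cite{BL}. Our proof of (2) is a continuous-time version of Furstenberg's martingale argument for stationary measures \cite{Fu}, and it needs neither a core nor the Feller property. The phenomenon in (3) that atoms of a L\'evy measure produce jumps in derivatives of a density was found for potential densities of subordinators by D\"oring and Savov \cite{DS}. Convolution series related to our Neumann series are used there and in \cite{CKS}.

\medskip
Section~\ref{s2} fixes the notation. In Section~\ref{s3} we characterise $\mu$ through the generator of \eqref{eq-sde}. The main results are stated in Section~\ref{s4} and proved in Section~\ref{s5}. Section~\ref{s6} contains a singular example and the examples showing optimality.

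\section{Preliminaries}\label{s2}

It is convenient to start from an arbitrary bivariate L\'evy process $(U,\eta)$. We denote its L\'evy measure by $\nu$, the entries of its Gaussian covariance matrix by $\sigma_U^2,\sigma_{U\eta},\sigma_\eta^2$, and its location parameter with respect to the truncation set $D=[-1,1]^2$ by $(\gamma_U,\gamma_\eta)$. The L\'evy measures of the components are $\nu_U$ and $\nu_\eta$. For $x\in\RR$ and $w=(u,v)\in\RR^2$ put
\begin{align*}
a(x)&=\sigma_U^2x^2+2\sigma_{U\eta}x+\sigma_\eta^2,& b(x)&=\gamma_Ux+\gamma_\eta,\\
h_w(x)&=ux+v,& \Phi_w(x)&=x+h_w(x).
\end{align*}
A jump $w$ of $(U,\eta)$ moves the solution of \eqref{eq-sde} from $x$ to $\Phi_w(x)$. We write $O=\{a>0\}$. Since $a\geq0$, a zero $z_0$ of $a$ forces $a(x)=\sigma_U^2(x-z_0)^2$. Hence $O$ is empty, or all of $\RR$, or the complement of a single point $z_0$.

Let $\cE_t=\cE(U)_t$ be the stochastic exponential of $U$, and set
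\[
V_t=\int_0^t\cE_{s-}\,\di\eta_s,\qquad\Psi_t(x)=\cE_tx+V_t,\qquad\tau=\inf\{t>0:\Delta U_t=-1\}.
\]
By the Dol\'eans-Dade formula, almost surely $|\cE|$ is bounded away from zero on $[0,t\wedge\tau)$ for each $t$, and $\cE$ vanishes from time $\tau$ on. Our standing assumption is the same as in \cite[Thm.~5.3]{BLR}:
\begin{equation}\tag{A}\label{A}
\text{$\eta$ is not the zero process, and $V_t$ converges a.s.\ to a finite limit $V$ as $t\to\infty$.}
\end{equation}
The convergence is automatic if $\nu_U(\{-1\})>0$. We set $\mu=\cL(V)$.

To recover \eqref{eq-killed}, take a Poisson process $N$ with rate $q$, independent of $(\xi,\eta)$, and let
\[
U_t=-\xi_t+\frac{\sigma_\xi^2}{2}t+\sum_{0<s\leq t}\big(\re^{-\Delta\xi_s}-1+\Delta\xi_s\big)-N_t .
\]
This process is called $\widetilde U$ in \cite{BLR}, and for it $V=V_{q,\xi,\eta}$. If moreover $\xi$ and $\eta$ are independent, we speak of the \emph{independent case}. Then $\nu$ is carried by the coordinate axes, $\nu_U$ is carried by $[-1,\infty)$ with $\nu_U(\{-1\})=q$, and $a(x)=\sigma_\eta^2+\sigma_\xi^2x^2$.

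\medskip
The image of a measure $m$ under a map $\Phi$ is $\Phi(m)$. The symbol $\int_{0+}^z$ means $\int_{(0,z]}$ for $z\geq0$ and $-\int_{(z,0]}$ for $z<0$. Derivatives of measures are taken in the sense of Schwartz, and absolutely continuous measures are identified with their densities. For an open set $\Omega\subset\RR$, we let $\cM^k(\Omega)$ be the space of distributions on $\Omega$ whose derivatives of orders $0,\dots,k$ are locally finite signed measures. The derivatives of order less than $k$ are then functions of locally bounded variation. The letter $C$ denotes constants that may change from line to line.

\section{Killed exponential functionals as solutions of an invariance equation}\label{s3}

Let $\cD$ be the space of functions $g$ with $g'\in C_c^\infty(\RR)$. On $\cD$, the generator of \eqref{eq-sde} is
\[
\cA g(x)=\frac12a(x)g''(x)+b(x)g'(x)+\int_{\RR^2}\big(g(\Phi_w(x))-g(x)-\I_D(w)h_w(x)g'(x)\big)\nu(\di w).
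\]
To rewrite it, we introduce the overshoot of a jump over the level $z$, which is the jump term of Tanaka's formula:
\[
s_w(x,z)=(\Phi_w(x)-z)^+\I_{\{x\leq z\}}+(z-\Phi_w(x))^+\I_{\{x>z\}}.
\]
The function $z\mapsto s_w(x,z)$ is right-continuous, is bounded by $|h_w(x)|$, and has integral $h_w(x)^2/2$. Define
\begin{gather*}
S(x,z)=\int_Ds_w(x,z)\,\nu(\di w),\qquad
B(x,z)=\int_{D^c}\big(\I_{\{\Phi_w(x)>z\}}-\I_{\{x>z\}}\big)\nu(\di w),\\
\Lambda_R(x)=\big(a(x)+|b(x)|\big)\I_{\{|x|\leq R\}}+\int_{-R}^R\big(S(x,z)+|B(x,z)|\big)\,\di z .
\end{gather*}
We call a locally finite signed measure $m$ \emph{admissible} if $\int\Lambda_R\,\di|m|<\infty$ for all $R>0$. This only says that the integrals $Sm(z)=\int S(x,z)m(\di x)$ and $Bm(z)=\int B(x,z)m(\di x)$, taken with absolute values, are locally integrable in $z$. For such $m$ we put
\[
G_m(\di z)=\frac12a(z)m(\di z)+\Big(Sm(z)-\int_{0+}^zb(x)m(\di x)-\int_0^zBm(t)\,\di t\Big)\di z .
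\]

\begin{lemma}\label{lem-kernels}
Each $\Lambda_R$ is bounded, so every finite signed measure is admissible. If $g\in\cD$ and $g'$ is supported in $[-R,R]$, then $|\cA g|\leq(\|g'\|_\infty+\|g''\|_\infty)\Lambda_R$, and for admissible $m$
\begin{equation}\label{eq-duality}
\int\cA g\,\di m=\int g''\,\di G_m .
\end{equation}
\end{lemma}

\begin{proof}
We have $|B|\leq\nu(D^c)$, and $\int S(x,z)\,\di z=\frac12\int_Dh_w(x)^2\nu(\di w)$ is locally bounded in $x$. Let $|x|>2R+2$, $|z|\leq R$ and $w\in D$. If $u\geq-1/2$, then $\Phi_w(x)$ lies on the same side of $[-R,R]$ as $x$, so $s_w(x,z)=0$. In any case $\Phi_w$ is nondecreasing, which gives $s_w(x,z)\leq|h_w(z)|\leq R+1$. As $\nu(\{u<-1/2\})<\infty$, the function $\Lambda_R$ is bounded. By Taylor's formula,
\[
\cA g(x)=\frac12a(x)g''(x)+b(x)g'(x)+\int g''(z)S(x,z)\,\di z+\int g'(z)B(x,z)\,\di z .
\]
This gives the bound on $\cA g$. For \eqref{eq-duality}, integrate against $m$, apply Fubini's theorem, and integrate the two terms containing $g'$ by parts.
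\end{proof}

\begin{proposition}\label{prop-invariance}
Assume \eqref{A}.
\begin{itemize}
\item[(i)] For all $g\in\cD$ we have $\int\cA g\,\di\mu=0$. Consequently $G_\mu=K\,\di z$ for some $K\in\RR$.
\item[(ii)] Let $m$ be a finite signed measure or a nonnegative admissible measure, and suppose that $\int\cA g\,\di m=0$ for all $g\in C_c^\infty(\RR)$. Then $m$ is finite and $m=m(\RR)\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
For $n\geq2$ let $T_n=\inf\{t:|\cE_t|\notin(1/n,n)\text{ or }|V_t|\geq n\}$, which is a.s.\ positive. Fix $g\in\cD$. Since $\Psi_t(x)=x+\int_0^t\cE_{s-}\,\di(xU+\eta)_s$, It\^o's formula shows that
\[
g(\Psi_t(x))-g(x)-\int_0^t\cA(g\circ\Psi_{s-})(x)\,\di s
\]
is a local martingale for each $x$. For $s\leq T_n$, the functions $(g\circ\Psi_{s-})'$ have their supports in a fixed interval $[-R,R]$, and they and their derivatives are uniformly bounded. Hence $|\cA(g\circ\Psi_{s-})|\leq C\Lambda_R$, with deterministic $C$ and $R$ depending on $g$ and $n$. The process stopped at $T_n$ is therefore a martingale:
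\begin{equation}\label{eq-dynkin}
\EE g(\Psi_{t\wedge T_n}(x))-g(x)=\EE\int_0^{t\wedge T_n}\cA(g\circ\Psi_{s-})(x)\,\di s .
\end{equation}
The same bound allows us to apply Fubini's theorem when the right-hand side is integrated against an admissible measure.

If $T$ is a bounded stopping time, the increments of $(U,\eta)$ after $T$ yield a copy $(V_s^*)$ of $(V_s)$ which is independent of $\Psi_T$ and satisfies
\begin{equation}\label{eq-cocycle}
V_{T+s}=V_T+\cE_TV_s^*=\Psi_T(V^*_s),\qquad s\geq0 .
\end{equation}

(i) Letting $s\to\infty$ in \eqref{eq-cocycle} gives $\int\EE g(\Psi_T(x))\mu(\di x)=\int g\,\di\mu$. So the left-hand side of \eqref{eq-dynkin} has $\mu$-integral zero. Divide by $t$ and let $t\downarrow0$. For each $x$ we have $\cA(g\circ\Psi_{s-})(x)\to\cA g(x)$ a.s.\ as $s\downarrow0$, and bounded convergence yields $\int\cA g\,\di\mu=0$. Since $g'$ is an arbitrary test function, \eqref{eq-duality} shows that $G_\mu'=0$.

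(ii) There is an $s$ with $\PP(V_s\neq0)>0$. Otherwise $\eta=\int\cE_-^{-1}\,\di V$ would vanish on $[0,\tau]$, and then everywhere by the strong Markov property. For this $s$, \eqref{A} and \eqref{eq-cocycle} give $\cE_tV^*_s=V_{t+s}-V_t\to0$ in probability as $t\to\infty$. By independence, $\cE_t\to0$ in probability. Moreover, for fixed $t$ we have a.s.\ $T_n\geq t\wedge\tau$, and hence $\Psi_{t\wedge T_n}=\Psi_t$, for all large $n$. Therefore
\begin{equation}\label{eq-limit}
\lim_{t\to\infty}\lim_{n\to\infty}\EE g(\Psi_{t\wedge T_n}(x))=\int g\,\di\mu,\qquad x\in\RR .
\end{equation}
Now let $g\in C_c^\infty(\RR)$. Then $g\circ\Psi_{s-}\in C_c^\infty(\RR)$ for $s\leq T_n$, so \eqref{eq-dynkin} and the hypothesis give
\[
\int\EE g(\Psi_{t\wedge T_n}(x))\,m(\di x)=\int g\,\di m .
\]
If $m\geq0$, choose $g\geq0$ with $\int g\,\di\mu>0$. By \eqref{eq-limit} and Fatou's lemma, $m(\RR)\int g\,\di\mu\leq\int g\,\di m$, so $m$ is finite. For finite $m$, dominated convergence gives $m(\RR)\int g\,\di\mu=\int g\,\di m$ for every test function $g$.
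\end{proof}

\section{The Pointwise Equation and Smoothness of the Density}\label{s4}

Since $S\geq0$, the integral $S\mu(z)\in[0,\infty]$ is defined for every $z$, with no choice of version involved. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $(U,\eta)$ be a bivariate L\'evy process satisfying \eqref{A}.
\begin{itemize}
\item[(i)] The restriction of $\mu$ to $O$ has a continuous density $f$. Put $\ell=\frac12af$ on $O$ and $\ell=0$ on $\RR\setminus O$. Then for every $z\in\RR$ we have $S\mu(z)<\infty$ and
\begin{equation}\label{eq-main}
\ell(z)+S\mu(z)-\int_{0+}^zb(x)\mu(\di x)-\int_0^zB\mu(t)\,\di t=K,
\end{equation}
where, with the first summand omitted if $\sigma_\eta^2=0$,
\begin{equation}\label{eq-K}
K=\frac12\sigma_\eta^2f(0)+\int_\RR S(x,0)\,\mu(\di x)\in[0,\infty).
\end{equation}
\item[(ii)] Conversely, let $m$ be a finite signed measure or a nonnegative admissible measure such that $G_m(\di z)=(K_0+K_1z)\,\di z$ for some $K_0,K_1\in\RR$. Then $m$ is finite and $m=m(\RR)\mu$.
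\end{itemize}
\end{theorem}

The difficulty in (i) is the passage from almost every $z$ to every $z$. It is not a formality: for $1<\alpha<2$, the convolution of $x^{1-\alpha}\I_{\{x>0\}}$ with $x^{\alpha-2}\I_{\{x>0\}}$ is a positive constant on $(0,\infty)$ but vanishes at $0$, so it differs from its right-continuous version. A classical question of this kind is Chung's problem for subordinators, solved by Kesten \cite{Ke}. Our argument is elementary. We show that a failure of \eqref{eq-main} at $z$ forces $\mu$ to have so much mass on \emph{both} sides of $z$ that $S\mu(z)=\infty$, which Fatou's lemma excludes.

\begin{remark}
In the independent case, and in the notation of \cite[Lemma~5.1]{BLR},
\[
S(x,z)=S_\eta(z-x)+|x|S_{\widetilde U}(z/x)\I_{\{xz>0\}},\qquad x\neq z,
\]
and $B\mu(t)=(B_\eta\ast\mu)(t)+\int_{0+}^tB_{\widetilde U}(t/x)\mu(\di x)$ for a.e.\ $t$. So \eqref{eq-main}, read almost everywhere, is \cite[Thm.~5.3]{BLR}. Our right-continuous convention on the diagonal matters only at atoms of $\mu$. Formula \eqref{eq-K} becomes
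\[
K=\frac12\sigma_\eta^2f(0)+\int_{[-1,1]}\EE\big[(V+v)^+\I_{\{V\leq0\}}+(V+v)^-\I_{\{V>0\}}\big]\,\nu_\eta(\di v).
\]
\end{remark}

We turn to the smoothness of $f$. Define a locally finite measure on $O$ by
\[
\kappa(E)=\nu(\{-1\}\times E)+\mu(\{z_0\})\,\nu\big(\{w:u\neq-1,\ \Phi_w(z_0)\in E\}\big),
\]
where $z_0$ is the zero of $a$ and the second term is omitted if $O=\RR$. The two terms describe the jumps of \eqref{eq-sde} that forget their starting point and the jumps out of a possible atom of $\mu$.

\begin{theorem}\label{thm-second}
Assume \eqref{A} and $\sigma_U^2+\sigma_\eta^2>0$. Then $f\in\cM^2(O)$, and the measure $\frac12af''+\kappa$ is absolutely continuous on $O$. In particular, $f$ is locally Lipschitz on $O$, with one-sided derivatives satisfying
\[
f'(z+)-f'(z-)=-\frac{2\kappa(\{z\})}{a(z)},\qquad z\in O,
\]
and $f\in C^1(O)$ if and only if $\kappa$ has no atoms. For every $z\in O$,
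\begin{equation}\label{eq-flux}
\frac12(af)'(z+)=b(z)f(z)+\int_{\RR^2}\Big(\PP(\Phi_w(V)>z)-\PP(V>z)-\I_D(w)h_w(z)f(z)\Big)\nu(\di w),
\end{equation}
where the integral converges absolutely.
\end{theorem}

The proof does not try to gain derivatives from $S$. Instead, we treat the very small jumps as a perturbation of the Gaussian term which is small in every space of measures with $k$ derivatives.

The next corollary removes the finite variation assumption from \cite[Cor.~5.8]{BLR} and determines exactly where differentiability fails.

\begin{corollary}[One Gaussian Part]\label{cor-independent}
Assume \eqref{A} and consider the independent case.
\begin{itemize}
\item[(i)] If $\sigma_\eta^2>0$, then $f\in C(\RR)\cap C^1(\RR\setminus\{0\})$ and $f'(0+)-f'(0-)=-2q/\sigma_\eta^2$. Thus $f\in C^1(\RR)$ if and only if $q=0$.
\item[(ii)] If $\sigma_\xi^2>0=\sigma_\eta^2$, then
\[
f'(z+)-f'(z-)=-\frac{2\mu(\{0\})\nu_\eta(\{z\})}{\sigma_\xi^2z^2},\qquad z\neq0 .
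\]
Thus $f\notin C^1(\RR\setminus\{0\})$ if and only if $q>0$ and $\eta$ is a compound Poisson process whose L\'evy measure has an atom.
\end{itemize}
\end{corollary}

A second Gaussian part yields two further derivatives.

\begin{theorem}[Two Gaussian Parts]\label{thm-fourth}
Assume \eqref{A} and consider the independent case with $\sigma_\xi^2>0$ and $\sigma_\eta^2>0$. Then $f\in\cM^4(\RR\setminus\{0\})$, and $af^{(4)}-4q\sigma_\eta^{-2}\nu_\eta$ is absolutely continuous on $\RR\setminus\{0\}$. In particular, $f\in C^2(\RR\setminus\{0\})$, the function $f''$ is locally Lipschitz there, and
\[
f'''(z+)-f'''(z-)=\frac{4q\,\nu_\eta(\{z\})}{\sigma_\eta^2(\sigma_\eta^2+\sigma_\xi^2z^2)},\qquad z\neq0 .
\]
Thus $f\in C^3(\RR\setminus\{0\})$ if and only if $q=0$ or $\nu_\eta$ has no atoms.
\end{theorem}

\section{Proofs for Section~\ref{s4}}\label{s5}

We assume \eqref{A} throughout. The first two lemmas concern smoothness, and they provide the continuous density in Theorem~\ref{thm-main}. The next two deal with the exceptional set in \eqref{eq-main}.

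For $0<\delta\leq1/2$ let $D_\delta=[-\delta,\delta]^2$ and $\lambda_\delta=\nu(D_\delta^c)$, and let $b_\delta=b-\int_{D\setminus D_\delta}h_w\,\nu(\di w)$, which is an affine function. For a test function $g$ and a finite signed measure $m$ put
\begin{gather*}
\cA_\delta g=\frac12ag''+\int_{D_\delta}(g\circ\Phi_w-g-h_wg')\,\nu(\di w),\\
Q_\delta m=\int_{D_\delta}\int_0^1(1-\theta)\,\Phi_{\theta w}(h_w^2m)\,\di\theta\,\nu(\di w),\qquad
J_\delta m=\int_{D_\delta^c}\Phi_w(m)\,\nu(\di w).
\end{gather*}
Taylor's formula gives $\int\cA_\delta g\,\di m=\int g''\,\di(\frac12am+Q_\delta m)$. Proposition~\ref{prop-invariance}(i) therefore implies
\begin{equation}\label{eq-delta}
\Big(\frac12a\mu+Q_\delta\mu\Big)''=(b_\delta\mu)'+\lambda_\delta\mu-J_\delta\mu .
\end{equation}
Write $\jz=(1+z^2)^{1/2}$ and let $\|\cdot\|$ be the total variation norm. Let $\cX^k$ be the Banach space of all $m\in\cM^k(\RR)$ for which
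\[
\|m\|_k=\sum_{j=0}^k\big\|\jz^jm^{(j)}\big\|<\infty .
\]

\begin{lemma}\label{lem-neumann}
Let $k\geq0$.
\begin{itemize}
\item[(i)] Let $\omega\in C^\infty(\RR)$ be such that $\jz^{2+j}\omega^{(j)}$ is bounded for each $j\geq0$. Then for all sufficiently small $\delta$, the operator $\omega Q_\delta$ is bounded on $\cX^k$, and every $m\in\cX^0$ with $m+\omega Q_\delta m\in\cX^k$ belongs to $\cX^k$.
\item[(ii)] If $m\in\cX^k$, then $(Q_\delta m)^{(k)}$ is an absolutely continuous measure.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\in D_{1/2}$ and $\theta\in[0,1]$. The map $\Phi_{\theta w}$ is affine with slope $1+\theta u\in[1/2,3/2]$, and $\langle\Phi_{\theta w}(z)\rangle/\jz$ is bounded above and below by absolute positive constants. Moreover,
\begin{equation}\label{eq-pushderivative}
\big(\Phi_{\theta w}(h_w^2m)\big)^{(j)}=(1+\theta u)^{-j}\,\Phi_{\theta w}\big((h_w^2m)^{(j)}\big),
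\end{equation}
and $|(h_w^2)^{(i)}|\leq C|w|^2\jz^{2-i}$ for all $i\geq0$. By the Leibniz rule,
\[
\big\|\jz^{j-2}(Q_\delta m)^{(j)}\big\|\leq C\|m\|_j\int_{D_\delta}|w|^2\nu(\di w),\qquad j\leq k,
\]
with $C$ independent of $\delta$.

(i) A second use of the Leibniz rule shows that the norms of $\omega Q_\delta$ on $\cX^0$ and on $\cX^k$ tend to zero with $\delta$. For small $\delta$, the operator $\mathrm{id}+\omega Q_\delta$ is thus invertible on both spaces by the Neumann series. Surjectivity on $\cX^k$ and injectivity on $\cX^0$ give the claim.

(ii) Let $E$ be a bounded Lebesgue null set. The measure $(h_w^2m)^{(k)}-h_w^2m^{(k)}$ is absolutely continuous, and so is its image under $\Phi_{\theta w}$. By \eqref{eq-pushderivative},
\[
\big|(Q_\delta m)^{(k)}(E)\big|\leq2^k\int_{D_\delta}\int_\RR h_w(x)^2\int_0^1\I_E(x+\theta h_w(x))\,\di\theta\,|m^{(k)}|(\di x)\,\nu(\di w).
\]
The innermost integral vanishes whenever $h_w(x)\neq0$, so the right-hand side is zero.
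\end{proof}

We now localise with cut-off functions, as is customary for elliptic equations. The outcome is that $\mu$ is two derivatives smoother than $J_\delta\mu$.

\begin{lemma}\label{lem-gain}
Let $\Omega\subset O$ be open, let $k\geq0$, and suppose that $J_\delta\mu\in\cM^k(\Omega)$ for all $\delta\in(0,1/2]$. Then $\mu\in\cM^{k+2}(\Omega)$. If $I$ is an open interval with compact closure in $\Omega$, then
\[
\frac12a\mu^{(k+2)}+(J_\delta\mu)^{(k)}
\]
is absolutely continuous on $I$ for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
Suppose that $\mu\in\cM^j(\Omega)$ for some $j\leq k+1$, which is true for $j=0$. We show that $\chi\mu\in\cX^{j+1}$ for every $\chi\in C_c^\infty(\Omega)$. The first claim then follows by induction.

Choose $\chi_1\in C_c^\infty(\Omega)$ equal to one on $\operatorname{supp}\chi$, put $\omega=2\chi_1/a$, and let $L\subset\Omega$ be a compact neighbourhood of $\operatorname{supp}\chi$. Take $\delta$ so small that Lemma~\ref{lem-neumann}(i) applies to $\omega$ and $j+1$, and that $\Phi_w^{-1}(\operatorname{supp}\chi)\subset L$ for all $w\in D_\delta$. For every test function $g$,
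\[
\cA_\delta(\chi g)=\chi\cA_\delta g+g\cA_\delta\chi+a\chi'g'+\int_{D_\delta}(\chi\circ\Phi_w-\chi)(g\circ\Phi_w-g)\,\nu(\di w),
\]
and $g\circ\Phi_w-g=h_w\int_0^1g'\circ\Phi_{\theta w}\,\di\theta$. Integrating against $\mu$ and using \eqref{eq-delta}, we find that $n=\frac12a\chi\mu+Q_\delta(\chi\mu)$ satisfies
\begin{equation}\label{eq-local}
n''=\big(\chi b_\delta\mu+a\chi'\mu+\Gamma\big)'+\big(\lambda_\delta\chi-\chi'b_\delta-\cA_\delta\chi\big)\mu-\chi J_\delta\mu,
\end{equation}
where
\[
\Gamma=\int_{D_\delta}\int_0^1\Phi_{\theta w}\big((\chi\circ\Phi_w-\chi)h_w\mu\big)\,\di\theta\,\nu(\di w).
\]
The functions $(\chi\circ\Phi_w-\chi)h_w$ and $\chi\circ\Phi_w-\chi-h_w\chi'$ are supported in $L$, and their derivatives of any fixed order are $O(|w|^2)$ uniformly. Hence $\Gamma\in\cM^j(\RR)$ and $\cA_\delta\chi\in C_c^\infty(\Omega)$. Also $\chi J_\delta\mu\in\cM^k(\RR)$ with $k\geq j-1$. So every term on the right of \eqref{eq-local} has a primitive in $\cM^j(\RR)$, and $n\in\cM^{j+1}(\RR)$. Since $\omega$ has compact support,
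\[
\chi\mu+\omega Q_\delta(\chi\mu)=\omega n\in\cX^{j+1},
\]
and Lemma~\ref{lem-neumann}(i) gives $\chi\mu\in\cX^{j+1}$.

For the second claim, take $\chi=1$ on a neighbourhood of $\overline I$. For small $\delta$ we have $Q_\delta\mu=Q_\delta(\chi\mu)$ on $I$, so $(Q_\delta\mu)^{(k+2)}$ is absolutely continuous on $I$ by Lemma~\ref{lem-neumann}(ii). The same holds for $\mu,\dots,\mu^{(k+1)}$. It remains to differentiate \eqref{eq-delta} $k$ times.
\end{proof}

As $J_\delta\mu$ is a finite measure, Lemma~\ref{lem-gain} always applies with $k=0$ and $\Omega=O$. Thus $\mu\in\cM^2(O)$, and $\mu|_O$ has a locally Lipschitz density $f$. Let $\ell$ be as in Theorem~\ref{thm-main}, let $K$ be the constant of Proposition~\ref{prop-invariance}(i), and set
\[
H(z)=K+\int_{0+}^zb(x)\mu(\di x)+\int_0^zB\mu(t)\,\di t .
\]
The function $H$ is c\`adl\`ag, it is continuous wherever $\mu$ has no atom, and
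\begin{equation}\label{eq-ae}
\ell+S\mu=H\quad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{lem-defect}
Fix $z\in\RR$ and put $W(\eps)=\int_D\min\{h_w(z)^2,\eps|h_w(z)|\}\,\nu(\di w)$. Then $S\mu(z)<\infty$, and the defect $d=H(z)-\ell(z)-S\mu(z)$ satisfies
\begin{equation}\label{eq-defect}
0\leq d\leq C\liminf_{\eps\downarrow0}\frac{W(\eps)}{\eps}\,\mu\big((z,z+\eps)\big).
\end{equation}
If $\int_D|h_w(z)|\,\nu(\di w)=\infty$, then $\mu(\{z\})=0$, and \eqref{eq-defect} also holds with $(z-\eps,z)$ in place of $(z,z+\eps)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a bounded measurable function on $[0,1]$ with integral one. If $a(z)>0$, then $\ell$ is continuous at $z$. If $a(z)=0$, then $\int_{z-\eps}^{z+\eps}\ell(t)\,\di t\leq\sigma_U^2\eps^2/2$. In both cases $\int_0^1\varphi(r)\ell(z\pm\eps r)\,\di r\to\ell(z)$ as $\eps\downarrow0$, so \eqref{eq-ae} gives
\begin{equation}\label{eq-averages}
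\lim_{\eps\downarrow0}\int_0^1\varphi(r)\,S\mu(z\pm\eps r)\,\di r=H(z\pm)-\ell(z).
\end{equation}

First take $\varphi=1$. Since $t\mapsto s_w(x,t)$ is right-continuous, Fatou's lemma yields $S\mu(z)\leq H(z)-\ell(z)$. Hence $S\mu(z)<\infty$ and $d\geq0$. For $r>0$ we have
\[
S\mu(z+r)+S\mu(z-r)\geq\mu(\{z\})\int_D(|h_w(z)|-r)^+\,\nu(\di w).
\]
As the limits in \eqref{eq-averages} are finite, $\int_D|h_w(z)|\,\nu(\di w)=\infty$ implies $\mu(\{z\})=0$.

Next take $\varphi(r)=4-6r$, which satisfies $\int_0^1\varphi(r)\,\di r=1$ and $\int_0^1r\varphi(r)\,\di r=0$. With $p(y)=y(1-y)^2\I_{[0,1]}(y)\geq0$, direct integration gives for all $y\in\RR$
\[
\int_0^1\varphi(r)(y-r)^+\,\di r=y^+-p(y),\qquad\int_0^1\varphi(r)(r-y)^+\,\di r=y^--p(y).
\]
We apply these identities with $y=\pm(\Phi_w(x)-z)/\eps$ and obtain
\begin{equation}\label{eq-sign}
\int_0^1\varphi(r)\,s_w(x,z\pm\eps r)\,\di r\leq s_w(x,z),
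\end{equation}
for $x\notin(z,z+\eps)$ with the upper sign, and for $x\notin(z-\eps,z]$ with the lower sign. If instead $|x-z|<\eps$, then $|h_w(x)|\leq|h_w(z)|+\eps|u|$, and therefore
\begin{align}
\int_0^1|\varphi(r)|\,S(x,z\pm\eps r)\,\di r&\leq\frac4\eps\int_D\min\{h_w(x)^2,\eps|h_w(x)|\}\,\nu(\di w)\nonumber\\
&\leq\frac{16}{\eps}\Big(W(\eps)+\eps^2\int_Du^2\,\nu(\di w)\Big).\label{eq-inside}
\end{align}
Since $S\mu$ is locally integrable, we may use Fubini's theorem to combine \eqref{eq-sign} and \eqref{eq-inside}. With the upper sign this gives
\[
\int_0^1\varphi(r)\,S\mu(z+\eps r)\,\di r\leq S\mu(z)+\frac{16W(\eps)}{\eps}\mu\big((z,z+\eps)\big)+C\eps,
\]
and \eqref{eq-defect} follows from \eqref{eq-averages}. If $\mu(\{z\})=0$, then $H(z-)=H(z)$, and the lower sign gives the bound with $(z-\eps,z)$ in the same way.
\end{proof}

\begin{lemma}\label{lem-divergence}
Let $\rho$ be a measure on $(0,\infty)$ with $\int y^2\rho(\di y)<\infty$ and $\int y\,\rho(\di y)=\infty$, and let $W(\eps)=\int\min\{y^2,\eps y\}\rho(\di y)$. Then for every $r>0$
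\[
\Theta(r)=\int_{(0,r]}\frac{y^2}{W(y)}\,\rho(\di y)=\infty .
\]
\end{lemma}

\begin{proof}
Otherwise $\Theta(r)\to0$ as $r\downarrow0$. Put $F(r)=\int_{(r,\infty)}y\,\rho(\di y)$, which is finite and increases to infinity as $r\downarrow0$. Since $W$ is nondecreasing,
\[
W(r)=\int_{(0,r]}y^2\rho(\di y)+rF(r)\leq\Theta(r)W(r)+rF(r).
\]
So $W(r)\leq2rF(r)$ for all small $r$. For such $r$ and $0<s<r$,
\[
\Theta(r)\geq\int_{(s,r]}\frac{y}{2F(y)}\,\rho(\di y)\geq\frac{F(s)-F(r)}{2F(s)} .
\]
Letting $s\downarrow0$ gives $\Theta(r)\geq1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Fix $z$. We have to show that $d=0$ in Lemma~\ref{lem-defect}. If $\int_D|h_w(z)|\,\nu(\di w)<\infty$, then $W(\eps)/\eps$ is bounded, and \eqref{eq-defect} gives $d=0$.

Suppose that this integral is infinite and that $d>0$. By both bounds of Lemma~\ref{lem-defect}, there are $c,\eps_0>0$ such that
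\begin{equation}\label{eq-twosided}
\min\big\{\mu((z-\eps,z)),\,\mu((z,z+\eps))\big\}\geq\frac{c\,\eps}{W(\eps)},\qquad0<\eps\leq\eps_0 .
\end{equation}
Let $w\in D$ and $y=h_w(z)$, so that $\Phi_w(x)-z=y+(1+u)(x-z)$ with $0\leq1+u\leq2$. If $y>0$, then $s_w(x,z)\geq y/2$ for $x\in(z-y/4,z)$. If $y<0$, then $s_w(x,z)\geq|y|/2$ for $x\in(z,z+|y|/4)$. By \eqref{eq-twosided} and the monotonicity of $W$,
\[
S\mu(z)\geq\frac c8\int_D\frac{h_w(z)^2}{W(|h_w(z)|)}\,\I_{\{0<|h_w(z)|\leq\eps_0\}}\,\nu(\di w).
\]
This is infinite by Lemma~\ref{lem-divergence}, applied to the image of $\nu|_D$ under $w\mapsto|h_w(z)|$, restricted to $(0,\infty)$. But $S\mu(z)<\infty$ by Lemma~\ref{lem-defect}. Hence $d=0$, which proves \eqref{eq-main}. Taking $z=0$ gives \eqref{eq-K}.

(ii) For $g\in C_c^\infty(\RR)$, \eqref{eq-duality} gives $\int\cA g\,\di m=\int g''(z)(K_0+K_1z)\,\di z=0$. Now apply Proposition~\ref{prop-invariance}(ii).
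\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-second}]
We have seen that $f\in\cM^2(O)$. Apart from a possible atom at $z_0$, the measure $\mu$ is thus absolutely continuous. If $u=-1$, then $\Phi_w(\mu)=\delta_v$. If $u\neq-1$, then $\Phi_w$ is an invertible affine map, so $\Phi_w(\mu)$ is absolutely continuous apart from the mass $\mu(\{z_0\})$ at $\Phi_w(z_0)$. Let $I$ be an open interval with compact closure in $O$. For small $\delta$, no $w\in D_\delta$ has $u=-1$ or $\Phi_w(z_0)\in I$. Hence $J_\delta\mu-\kappa$ is absolutely continuous on $I$, and by Lemma~\ref{lem-gain} so is $\frac12af''+\kappa$. The statements about $f'$ follow because the jumps of $f'$ are the atoms of $f''$.

Denote the integrand in \eqref{eq-flux} by $\Delta_w(z)$. It is right-continuous in $z\in O$. For $z\in I$ and small $w$,
\[
\Delta_w(z)=\int_{z-h_w(z)/(1+u)}^zf(t)\,\di t-h_w(z)f(z).
\]
As $f$ is locally Lipschitz, it follows that $|\Delta_w(z)|\leq C\min\{|w|^2,1\}$ for all $z\in I$ and all $w$. So the integral in \eqref{eq-flux} converges absolutely and is right-continuous in $z$. For $g\in\cD$ with $g'\in C_c^\infty(I)$, Fubini's theorem and integration by parts give
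\[
0=\int\cA g\,\di\mu=\int g'(z)\Big(-\frac12(af)'(z+)+b(z)f(z)+\int\Delta_w(z)\,\nu(\di w)\Big)\di z .
\]
The bracket vanishes almost everywhere on $I$, and hence everywhere on $I$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-independent}]
In (i) we have $O=\RR$ and $\kappa=q\delta_0$. In (ii) we have $O=\RR\setminus\{0\}$ and $\kappa=\mu(\{0\})\nu_\eta$. The last assertion of (ii) uses the following known fact: in the independent case, if $\xi$ is not deterministic and $\eta$ is not zero, then $\mu(\{0\})>0$ precisely when $q>0$ and $\eta$ is compound Poisson. See \cite{BLRR} for $q>0$ and \cite[Thm.~2.2]{BeLM} for $q=0$, or the summary preceding \cite[Cor.~5.4]{BLR}.
\end{proof}

Big jumps can carry irregularities from far away into a bounded region. For Theorem~\ref{thm-fourth} we therefore need control of $f''$ at infinity.

\begin{lemma}\label{lem-global}
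If $a(z)\geq c\jz^2$ for some $c>0$ and all $z$, then $\mu\in\cX^2$.
\end{lemma}

\begin{proof}
Put $\omega=2/a$ and choose $\delta$ so that Lemma~\ref{lem-neumann}(i) applies for $k=0,1,2$. Let $n=\frac12a\mu+Q_\delta\mu$. Then $\omega n=\mu+\omega Q_\delta\mu$, so $\jz^{-2}n$ is a finite measure. By \eqref{eq-delta}, $F=n'-b_\delta\mu$ is a function of bounded variation, with $F'=\lambda_\delta\mu-J_\delta\mu$.

Partition $\RR$ into $[-1,1]$ and the intervals $\pm(2^i,2^{i+1}]$, $i\geq0$. On each such interval $I$, the length $|I|$ is comparable to $\jz$. Choose a test function $\varphi_I\geq0$ supported in the interior of $I$, with integral one, $\varphi_I\leq C/|I|$ and $|\varphi_I'|\leq C/|I|^2$. Then
\[
\operatorname*{ess\,sup}_I|F|\leq\Big|\int F\varphi_I\,\di z\Big|+|F'|(I)\leq C\big(|I|^{-2}|n|(I)+\mu(I)\big)+|F'|(I).
\]
The right-hand side is summable over $I$, so $F/\jz$ is integrable and $\jz^{-1}n'$ is a finite measure. Thus $\omega n\in\cX^1$, and $\mu\in\cX^1$ by Lemma~\ref{lem-neumann}(i). Now $(b_\delta\mu)'$ is a finite measure, and so is $n''$ by \eqref{eq-delta}. Hence $\omega n\in\cX^2$, and the same lemma gives $\mu\in\cX^2$.
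\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fourth}]
By Lemma~\ref{lem-global} and Theorem~\ref{thm-second}, the measure $\jz^2\mu''$ is finite and $\mu''+2q\sigma_\eta^{-2}\delta_0$ is absolutely continuous. Let $\nu_\eta^\delta$ be the restriction of $\nu_\eta$ to $\{|v|>\delta\}$. Then
\[
J_\delta\mu=q\delta_0+\nu_\eta^\delta\ast\mu+\int_{\{u>-1,\,|u|>\delta\}}\Phi_{(u,0)}(\mu)\,\nu_U(\di u).
\]
The second derivative of the middle term is the finite measure $\nu_\eta^\delta\ast\mu''$. It differs from $-2q\sigma_\eta^{-2}\nu_\eta^\delta$ by an absolutely continuous measure. For the last term we use that $z^2\,\di^2/\di z^2$ commutes with dilations:
\[
z^2\big(\Phi_{(u,0)}(\mu)\big)''=\Phi_{(u,0)}(z^2\mu''),\qquad u>-1 .
\]
This measure is absolutely continuous, and its total variation $\|z^2\mu''\|$ does not depend on $u$. It follows that $J_\delta\mu\in\cM^2(\RR\setminus\{0\})$ and that $(J_\delta\mu)''+2q\sigma_\eta^{-2}\nu_\eta^\delta$ is absolutely continuous on $\RR\setminus\{0\}$. On any compact subset of $\RR\setminus\{0\}$ we have $\nu_\eta^\delta=\nu_\eta$ for small $\delta$. Lemma~\ref{lem-gain} with $k=2$ now gives the first assertion, and the others follow from it.
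\end{proof}

\section{Applications and Examples}\label{s6}

All examples below belong to the independent case. The first shows that Theorem~\ref{thm-main}(i) covers singular laws combined with unbounded kernels. It uses a lacunary L\'evy measure of the kind considered by Orey \cite{Or}.

\begin{example}
Let $q>0$ and $\xi\equiv0$, so that $V=\eta_\tau$. Put $r_n=2^{-4^n}$ and let $\eta$ be the symmetric pure-jump process with $\nu_\eta=\sum_{n\geq1}r_n^{-1}(\delta_{r_n}+\delta_{-r_n})$. At $\theta_n=2\pi/r_n$, its characteristic exponent satisfies
\[
0\leq-\psi_\eta(\theta_n)\leq\theta_n^2\sum_{k>n}r_k\leq8\pi^2r_n^2 .
\]
Since $\EE\cos(\theta_nV)=q/(q-\psi_\eta(\theta_n))$, the series $\sum_n\EE(1-\cos(\theta_nV))$ converges, and $\cos(\theta_nV)\to1$ a.s. The set of $x$ with $\cos(\theta_nx)\to1$ is a Lebesgue null set by the Riemann--Lebesgue lemma, so $\mu$ is singular. As $\int_{[-1,1]}|v|\,\nu_\eta(\di v)=\infty$, we have $S(x,z)\to\infty$ as $x\to z$, and $\mu$ has no atoms by Lemma~\ref{lem-defect}. By \eqref{eq-main}, the function $S\mu$ is nevertheless finite and continuous on all of $\RR$.
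\end{example}

In Theorem~\ref{thm-main}(ii), finiteness and positivity cannot both be dropped.

\begin{example}
Let $q=0$ and $\xi_t=t$, and let $\eta$ be a driftless Brownian motion with $\sigma_\eta^2=2$. Then $\mu$ is the standard normal law. The admissible signed measure $m$ with density $\re^{-z^2/2}\int_0^z\re^{t^2/2}\,\di t$ satisfies $G_m(\di z)=z\,\di z$, but it is not a multiple of $\mu$.
\end{example}

The remaining two examples show that the orders of smoothness in Section~\ref{s4} cannot be raised, even on the H\"older scale.

\begin{example}
Let $q>0$ and $\sigma_\xi^2>0$. If $\eta$ is a Poisson process, then $f$ is not differentiable at $1$ by Corollary~\ref{cor-independent}(ii). If an independent Brownian motion is added to $\eta$, then $f''$ is not differentiable at $1$ by Theorem~\ref{thm-fourth}.

Now let $\nu_\eta$ be an atomless probability measure on a compact set $E\subset(1,2)$ of Hausdorff dimension zero. If a function $F$ of bounded variation on $[1,2]$ is H\"older continuous of order $\alpha\in(0,1]$, then the measure $F'$ satisfies $F'(E)=0$. Indeed, $E$ can be covered by finitely many disjoint open intervals $I_i\subset(1,2)$, each meeting $E$, with $\sum_i|I_i|^\alpha$ arbitrarily small. Along such covers, $F'(\bigcup_iI_i)$ tends both to $0$ and to $F'(E)$.

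If $\eta$ is compound Poisson with this L\'evy measure, then $f\in C^1(\RR\setminus\{0\})$ and $f''(E)<0$ by Theorem~\ref{thm-second}. So $f'$ is not H\"older continuous of any order on $[1,2]$. If a Brownian motion is added to $\eta$, then $f\in C^3(\RR\setminus\{0\})$ and $f^{(4)}(E)>0$ by Theorem~\ref{thm-fourth}. So $f'''$ is not H\"older continuous of any order on $[1,2]$.
\end{example}

Finally, Corollary~\ref{cor-independent}(i) is optimal even without killing. In particular, the assumption $\sigma_\xi^2>0$ cannot be omitted from Theorem~\ref{thm-fourth}.

\begin{example}
Let $q\geq0$, and put $p_n=2^{-n}$ and $y_n=2^{n^2}$ for $n\geq1$. Let $\xi$ be compound Poisson with L\'evy measure $\sum_np_n\delta_{\ln y_n}$. Let $\eta$ be the sum of a standard Brownian motion and an independent compound Poisson process with L\'evy measure $\sum_np_n\delta_{y_n}$. We have $0<\EE\xi_1<\infty$ and $\EE\ln^+|\eta_1|<\infty$, and these conditions imply \eqref{A} also for $q=0$, see \cite{EM}. With $\lambda=2+q$, Proposition~\ref{prop-invariance}(i) gives
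\[
\frac12f''=\lambda f-J,\qquad J=q\delta_0+\sum_{n\geq1}p_n\big(\cL(V+y_n)+\cL(V/y_n)\big).
\]
Taking Fourier transforms shows that $f=R\ast J$, where $R(z)=\re^{-\sqrt{2\lambda}|z|}/\sqrt{2\lambda}$. Hence $f$ is bounded, and $\mu((y_n,y_n+1])\geq cp_n$ with $c=\int_0^1(R\ast\mu)(z)\,\di z>0$. It follows that $J((1,1+1/y_n])\geq cp_n^2$, and therefore
\[
f'(1)-f'\big(1+2^{-n^2}\big)\geq2c\,4^{-n}-C\,2^{-n^2},\qquad n\geq1 .
\]
Thus $f'$ is continuous at $1$ but satisfies no H\"older condition there.
\end{example}

\end{document}
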